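# Polynomial constraints can be made sparse, so order types can be counted in time $n^{o(k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *order type* of a sequence of points in the plane records, for every three of them, whether they turn left, turn right or lie on a line. In the problem #OTM we receive an order type on $k$ points (the *pattern*) and a set of $n$ points (the *text*), and we must count the occurrences of the pattern in the text. Exhaustive search takes about $n^k$ steps. It has remained open whether the exponent can be made sublinear in $k$, even for detecting one occurrence. We show that it can:

1. #OTM can be solved in time $2^{k^{O(1)}}n^{O(k/\log^{1/6}k)}$ in the plane, and with a sublinear exponent in every fixed dimension;
2. more generally, the $k$-tuples of text points satisfying $k^{O(1)}$ polynomial equations and inequalities of bounded degree, each involving at most $r$ points, can be counted with exponent $O(k/\log^{1/(2r)}k)$.

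The main step is a sparsification theorem. For $2\le L\le k$, it partitions the solutions of such a system into the solution sets of $f(k)n^{O(k/L)}$ constraint problems with only $O(kL^{r-1})$ constraints each. These are then handled by a recent algorithm for sparse constraint problems.

## 1 Introduction

A basic question about finite point sets is whether one occurs inside another up to combinatorial equivalence. We call this problem *Order Type Matching* (OTM). We are given a pattern that prescribes the orientation of every triple among $k$ labelled points, together with a set $P$ of $n$ points in the plane. We ask whether some $k$ points of $P$ have exactly these orientations. The counting version is #OTM. Section 2 defines both problems in every dimension.

When $k=n$, this is the isomorphism problem for order types, which is polynomial by results of Goodman and Pollack [12] and Aloupis et al. [3]. For general $k$, Eppstein [9] showed that OTM is NP-hard, and W[1]-hard with parameter $k$. Efficient algorithms exist for restricted texts, such as those given with a clique-width decomposition of bounded width [6]. For arbitrary texts, all previous algorithms known to us have an exponent linear in $k$.

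Eppstein and Lokshtanov [10] studied the search for $k$ points with a prescribed hereditary property. They exhibited a property for which this is at least as hard as partitioned subgraph isomorphism with a cubic pattern graph on $\Theta(k)$ vertices. By a theorem of Marx [15], this excluded time $f(k)n^{o(k/\log k)}$ under the exponential time hypothesis (ETH). It left open whether time $f(k)n^{o(k)}$ is possible.

ETH has since been refuted [4, 16]. Constraint problems with $M$ constraints of bounded arity over a domain of size $n$ can now be solved, and their solutions counted, in time $n^{O(M/\sqrt{\log M})}$ [19]. Consequences for other parameterized problems are developed by Kundu et al. [14]. Applying the new algorithm directly to OTM gains nothing, because a pattern imposes $\binom k3$ constraints. The sparsification lemma of Impagliazzo, Paturi and Zane [13] does not help either, as it requires a domain of bounded size.

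Permutation patterns do not have this difficulty. By transitivity, their $\Theta(k^2)$ comparisons follow from $2k-2$ of them, which is the basis of the algorithms of Ahal and Rabinovich [2] and of Berendsohn, Kozma and Marx [5]. We show that a limited amount of branching can take the place of transitivity for all constraints defined by polynomials of bounded degree.

Fix the dimension, the degree of the polynomials, and a bound $r$ on the number of points in each polynomial. Our main results are as follows (see Theorems 6, 7 and 8 for the full statements).

- The solutions of a system of $k^{O(1)}$ sign conditions on $k$ points can be partitioned into the solution sets of $f(k)n^{O(k/L)}$ constraint problems, each with $O(kL^{r-1})$ constraints. The parameter $L$ can be any integer between $2$ and $k$.
- The solutions can be counted in time $f(k)n^{O(k/\log^{1/(2r)}k)}$.
- In dimension $d$, #OTM can be solved in time $f(k)n^{O(k/\log^{1/(2d+2)}k)}$. No general position assumption is needed.

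The first result is deterministic and is proved from scratch. The other two use the algorithm of [19] as a black box.

The bound for #OTM also applies to every problem in the framework of Eppstein and Lokshtanov (Corollary 9). We do not determine the optimal exponent. We do show that OTM admits an exponent $O(k^{1-\delta})$ for some $\delta>0$ exactly when cubic partitioned subgraph isomorphism does (Corollary 10). For patterns whose size is comparable to $n$, a short separate argument gives time $O(2^{\varepsilon n})$ for every $\varepsilon>0$ (Theorem 11).

Here is the idea of the sparsification, in the case of planar order types. We cut the plane into small cells and guess the cell containing the point $p_i$ of an occurrence. If the line $p_jp_\ell$ misses this cell, then the orientation of $(p_i,p_j,p_\ell)$ becomes a condition on $p_j$ and $p_\ell$ alone. If too many of these lines cross the cell, we choose new cells and guess again.

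The difficulty is to bound the number of guesses. For every small set $S$ of labels, we keep a list of the possible positions of the points labelled by $S$. We choose the cells so that crossing a cell is rare within every list. Each unsuccessful guess then shortens a constant proportion of the lists, and this cannot happen often.

Several ingredients are known. The cells are a simple form of the cuttings of Clarkson [8] and of Chazelle and Friedman [7], applied after linearization [1]. Fox, Pach and Suk [11] also use cuttings in an induction on the arity of a semialgebraic relation. Our Lemma 4 is an elementary version, for sets of bounded size, of the Kahn–Kalai principle proved by Park and Pham [17]. Measuring progress on a random subset of the variables resembles correlation rounding [18].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and logarithms are binary unless a base is shown. For a tuple $p=(p_1,\dots,p_k)$ and $E\subseteq[k]$, we write $p_E$ for its restriction to $E$. We assume $k,n\ge2$. Parts of a partition may be empty.

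Points are given by rational coordinates. Running times count arithmetic operations and comparisons. The coordinates and coefficients created by our reduction have bit length within a constant factor of the longest number in the input.

**Order types.** The *orientation* of points $p_0,\dots,p_d\in\mathbb Q^d$ is the sign of the determinant with rows $(1,p_0),\dots,(1,p_d)$. A *pattern* of size $k$ in dimension $d$ is a table $\chi$ that assigns a sign from $\{-,0,+\}$ to each increasing $(d+1)$-tuple of elements of $[k]$.

An *occurrence* of $\chi$ in a set $P\subset\mathbb Q^d$ is a tuple $(p_1,\dots,p_k)$ of distinct points of $P$ whose orientations agree with $\chi$. OTM asks whether an occurrence exists, and #OTM asks for the number of occurrences.

**Polynomial systems.** Fix positive integers $d$, $\Delta$ and $r\ge2$. All constants hidden in asymptotic notation may depend on them. Let $P\subset\mathbb Q^d$ be a set of $n$ points, and let $x_1,\dots,x_k$ be variables ranging over $P$. A *condition* consists of

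- a non-empty set $E\subseteq[k]$ with $|E|\le r$, called its *scope*,
- a rational polynomial $g$ of degree at most $\Delta$ in the coordinates of $x_E$, and
- a required sign from $\{-,0,+\}$.

A tuple $p\in P^k$ satisfies the condition if $g(p_E)$ has the required sign. The polynomial need not depend on every variable in its scope. We use the letter $g$ for the condition as well as for its polynomial. A *polynomial system* is a list of conditions, and its *solutions* are the tuples satisfying all of them.

**Sparse constraint problems.** A *constraint* on a set $C\subseteq[k]$ is an arbitrary relation $R\subseteq P^C$, given as a table. Its *arity* is $|C|$, and $p$ satisfies it if $p_C\in R$. A *CSP* is a list of constraints. A *mixed system* may contain both conditions and constraints.

We use the following result on CSPs over rings, in the special case of the integers and constraint functions with values $0$ and $1$.

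**Theorem 1 ([19]).** *Consider a CSP with $M$ constraints of arity at most $r$ over a domain of size $n$, in which every variable occurs in a constraint. Its solutions can be counted with $n^{O(Mr/\sqrt{\log(2+M)})}$ operations.*

## 3 Sparsity bounds

### 3.1 Building blocks

The reduction needs one geometric tool and one combinatorial tool. We begin with the geometric one.

A *cell* in $\mathbb Q^D$ is a non-empty set $V$ of at most $D+1$ points. It *surrounds* a point $z$ if $z$ is a convex combination of the points of $V$ in which all coefficients are positive. An affine function $h$ *separates* points $u$ and $v$ if $h(u)h(v)<0$. It *crosses* $V$ if it separates two points of $V$.

**Observation 2.** *Suppose that $V$ surrounds $z$ and that $h$ does not cross $V$. Then $h(z)$ is positive if $h$ is positive somewhere on $V$, negative if $h$ is negative somewhere on $V$, and zero otherwise.*

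We need cuttings that work for many probability distributions at once and allow degenerate positions. A crude bound on their size suffices, so we include a direct proof.

**Lemma 3.** *Fix $D\ge1$. Let $Z\subset\mathbb Q^D$ be finite, and let $\mathcal H$ be a set of at most $N$ rational affine functions, where $N\ge2$. Let $\nu_1,\dots,\nu_t$ be probability distributions on $\mathcal H$, where $t\ge1$, and let $\rho\ge1$. In polynomial time, we can assign to each $z\in Z$ a cell $V(z)$ so that*

*(a) $V(z)$ surrounds $z$;*

*(b) for all $z$ and $i$, the functions crossing $V(z)$ have $\nu_i$-measure at most $1/\rho$;*

*(c) there are $O\big((t\rho\log N)^{D(D+1)}\big)$ distinct cells.*

*Proof.* Take a box containing $Z$ in its interior, and let $\mathcal B$ consist of $2D$ affine functions defining its facets. A *vertex* of a set of affine functions is a point that is the unique common zero of some $D$ of them. Let $W$ be the set of vertices of $\mathcal H\cup\mathcal B$. Then $|W|\le(N+2D)^D$.

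Put $\theta=1/(\rho(D+1)^2)$. Call a pair of points of $W$ *$i$-heavy* if the functions separating it have $\nu_i$-measure at least $\theta$. By averaging, for any family of $i$-heavy pairs, some $h\in\mathcal H$ separates at least a $\theta$-fraction of the family. Choosing such functions greedily, we separate all the $i$-heavy pairs with $O(\theta^{-1}\log|W|)=O(\rho\log N)$ functions. Let $\mathcal R$ consist of $\mathcal B$ and the functions chosen for all $i\in[t]$. Thus $|\mathcal R|=O(t\rho\log N)$.

For $z\in Z$, let $F_z$ be the set of points $u\in\mathbb R^D$ such that, for every $h\in\mathcal R$,
$$h(z)\ge0\ \Rightarrow\ h(u)\ge0\qquad\text{and}\qquad h(z)\le0\ \Rightarrow\ h(u)\le0 .$$
This polyhedron contains $z$ and lies inside the box. Its extreme points are vertices of $\mathcal R$, so they belong to $W$. By Carathéodory's theorem, some affinely independent set of these extreme points surrounds $z$. We find such a set by trying all sets of size at most $D+1$, and we call it $V(z)$. This gives (a).

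No function of $\mathcal R$ separates two points of $F_z$. Hence no pair of points of $V(z)$ is $i$-heavy. The functions crossing $V(z)$ therefore have $\nu_i$-measure at most $\binom{D+1}2\theta\le1/\rho$, which gives (b).

Finally, $\mathcal R$ has at most $|\mathcal R|^D$ vertices, and each cell consists of at most $D+1$ of them. This gives (c). ∎

For an integer $L\ge2$, an *$L$-sample* is a random subset of $[k]$ that contains each element independently with probability $1/L$. The second tool says that a family of sets is either likely to have a member inside an $L$-sample, or can be covered cheaply.

**Lemma 4.** *Fix $q\ge1$, and let $H$ be a family of $q$-element subsets of $[k]$. In polynomial time, we can do one of the following:*

*(i) certify that an $L$-sample contains a member of $H$ with probability at least $2^{-q}$;*

*(ii) find a family $\mathcal U$ of non-empty sets such that every member of $H$ contains a member of $\mathcal U$, and $\sum_{U\in\mathcal U}L^{-|U|}\le2^q$.*

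*Proof.* For a subfamily $H'\subseteq H$, let $\deg(U)$ denote the number of members of $H'$ containing $U$. Greedily choose an inclusion-maximal $H'$ such that
$$\deg(U)\le L^{q-|U|}\qquad\text{for all }U\subseteq[k]\text{ with }|U|\le q .$$
Call $U$ *saturated* if equality holds.

Suppose that the empty set is saturated, so that $|H'|=L^q$. Let $X$ be the number of members of $H'$ contained in an $L$-sample. Then $\mathbb E[X]=1$. Grouping the pairs of members by their intersection, we get
$$\mathbb E[X^2]\le\sum_{T\in H'}\sum_{U\subseteq T}\deg(U)\,L^{|U|-2q}\le L^q\cdot2^q\cdot L^{-q}=2^q .$$
By the Cauchy–Schwarz inequality, $\Pr[X>0]\ge2^{-q}$. This is outcome (i).

Otherwise, let $\mathcal U$ be the family of saturated sets, all of which are non-empty. Each member of $H'$ is itself saturated. Each member of $H\setminus H'$ contains a saturated set, since it could not be added to $H'$. Moreover,
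$$\sum_{U\in\mathcal U}L^{-|U|}=L^{-q}\sum_{U\in\mathcal U}\deg(U)\le L^{-q}\,2^q\,|H'|\le2^q .$$
This is outcome (ii). ∎

### 3.2 Reductions

Throughout this subsection, $L$ is an integer with $2\le L\le k$.

During the reduction, a condition may carry a *core*, which is a non-empty subset of its scope. The condition has *type* $(a,c)$ if its scope has size $a$ and its core has size $c$. The *weight* of a family $\mathcal K$ of cores is
$$w(\mathcal K)=\sum_{C\in\mathcal K}L^{1-|C|}.$$
A core shared by several conditions is counted once.

The next lemma either replaces a condition by conditions with smaller scopes or enlarges its core. The weight of the cores grows only by a constant factor.

**Lemma 5.** *Let $1\le c<a\le r$. Let $\mathcal G$ be a list of $m\ge1$ conditions of type $(a,c)$, and let $\mathcal K$ be the family of their cores. In time $2^{(km)^{O(1)}}n^{O(k/L)}$, we can compute a list of mixed systems whose solution sets partition the solution set of $\mathcal G$. Each of these systems consists of*

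1. *one constraint on each set $C\in\mathcal K$;*
2. *at most $mk^{O(1)}$ new conditions, each with a scope of size $a-c$;*
3. *some of the conditions of $\mathcal G$, with new cores of size greater than $c$. The family $\mathcal K'$ of these cores satisfies $w(\mathcal K')\le2^r\,w(\mathcal K)$.*

*Proof.* Put $q=a-c$. For $C\in\mathcal K$, let $\mathcal G_C$ be the list of conditions with core $C$. For $g\in\mathcal G_C$, let $T_g$ be the scope of $g$ with $C$ removed. Thus $|T_g|=q$.

Let $\lambda(x_C)\in\mathbb Q^D$ be the vector of all non-constant monomials of degree at most $\Delta$ in the coordinates of $x_C$. Its length $D$ is a constant. Each $g\in\mathcal G_C$ can be written as
$$g(x_C,x_{T_g})=\hat g\big(\lambda(x_C),x_{T_g}\big).$$
Here $\hat g(z,y)$ is affine in $z$ for fixed $y$, and is a polynomial of degree at most $\Delta$ in $y$ for fixed $z$.

Let $\mu(S)$ be the probability that an $L$-sample equals $S$. Let $\mathcal S$ be the family of subsets of $[k]$ of size at most $2^{q+1}k/L$. By Markov's inequality,
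$$\sum_{S\notin\mathcal S}\mu(S)\le2^{-q-1}.\tag{1}$$
Every set $T_g$ belongs to $\mathcal S$, because $L\le k$. Finally, put $\rho=\lceil n^{1/k^r}\rceil$. Then $\rho\ge2$ and $\log_\rho n\le k^r$.

**The algorithm.** We describe a branching algorithm. Each branch maintains a mixed system, initially $\mathcal G$. It also maintains a list $A_S\subseteq P^S$ for every $S\in\mathcal S$, initially $A_S=P^S$. The lists only guide the choice of cells and are not part of the output.

We process the cores of $\mathcal K$ one at a time. For the current core $C$, we perform *rounds*, each consisting of four steps.

*Step 1.* Apply Lemma 3 with parameter $\rho$ to
$$Z=\lambda(P^C),\qquad\mathcal H=\{\hat g(\cdot,y)\;:\;g\in\mathcal G_C,\ y\in P^{T_g}\}.$$
We use one distribution $\nu_{g,S}$ for each $g\in\mathcal G_C$ and each $S\in\mathcal S$ containing $T_g$. It is the distribution of $\hat g(\cdot,y_{T_g})$ when $y$ is chosen uniformly from the current list $A_S$.

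*Step 2.* Branch over the distinct cells $V$ produced in Step 1. In the branch of $V$, add the constraint $\{u\in P^C:V(\lambda(u))=V\}$ on $C$.

*Step 3.* Branch over all maps $\tau\colon\mathcal G_C\times V\to\{-,0,+\}$. In the branch of $\tau$, add the conditions
$$\operatorname{sign}\hat g(v,x_{T_g})=\tau(g,v)\qquad(g\in\mathcal G_C,\ v\in V),\tag{2}$$
each with the corresponding scope $T_g$. Call $g$ *crossing* if $\tau(g,\cdot)$ takes both values $+$ and $-$.

*Step 4.* Apply Lemma 4 to $H=\{T_g:g\text{ is crossing}\}$.

- In outcome (i), the round is *dense*. From each list $A_S$, delete every assignment that violates a condition in (2) whose scope is contained in $S$. If some list becomes empty, abandon the branch. Otherwise, start another round with the same core.
- In outcome (ii), the round is *final*. For each non-crossing $g\in\mathcal G_C$, Observation 2 determines a sign from $\tau(g,\cdot)$. If this differs from the required sign of $g$, abandon the branch. If it agrees, delete $g$ from the system. For each crossing $g$, choose $U\in\mathcal U$ with $U\subseteq T_g$, and give $g$ the core $C\cup U$. Then move to the next core of $\mathcal K$.

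Once every core of $\mathcal K$ has been processed, we replace the constraints on each $C$ by their intersection and output the system.

**Correctness.** In Steps 2 and 3, each solution of the current system satisfies the added requirements in exactly one branch. These steps therefore partition the solution set.

Every solution $p$ of the current system satisfies $p_S\in A_S$ for all $S\in\mathcal S$. Indeed, an assignment leaves $A_S$ only when it violates a condition in (2), and these conditions are never deleted. Hence a branch with an empty list has no solutions.

Now consider a final round and a tuple $p$ satisfying the requirements added in that round. The cell $V$ surrounds $\lambda(p_C)$, and the affine function $\hat g(\cdot,p_{T_g})$ has the signs $\tau(g,\cdot)$ on $V$. If $g$ is non-crossing, Observation 2 gives the sign of $g$ at $p$, and this sign is the same for every such $p$. So either the branch has no solutions or $g$ is redundant, and Step 4 treats both cases correctly.

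Each set $U$ used to enlarge $C$ is non-empty and disjoint from $C$. By Lemma 4, the new cores arising from $C$ have total weight at most
$$L^{1-|C|}\sum_{U\in\mathcal U}L^{-|U|}\le2^qL^{1-|C|}.$$
Summing over $C\in\mathcal K$ proves item 3. Item 1 holds by construction.

**Number of rounds.** Along a branch, consider the potential
$$\Phi=\sum_{S\in\mathcal S}\mu(S)\log_\rho|A_S| .$$
It never increases, and it is non-negative as long as the branch has not been abandoned. The expected size of an $L$-sample is $k/L$, so initially
$$\Phi\le\frac kL\log_\rho n\le\frac{k^{r+1}}L .$$

We claim that a dense round which does not abandon the branch decreases $\Phi$ by at least $2^{-q-1}$. Let $S\in\mathcal S$ contain $T_g$ for some crossing $g$. If $y\in A_S$ survives the round, then it satisfies the conditions (2) for $g$, so $\hat g(\cdot,y_{T_g})$ crosses $V$. By Lemma 3(b) applied to $\nu_{g,S}$, at most $|A_S|/\rho$ assignments survive. Thus $\log_\rho|A_S|$ drops by at least one. By outcome (i) and inequality (1), such sets $S$ have total $\mu$-measure at least $2^{-q}-2^{-q-1}$. This proves the claim.

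The lists are not reset between cores. A whole branch therefore has at most $2^{q+1}k^{r+1}/L+1$ dense rounds. It also has at most $|\mathcal K|\le k^r\le k^{r+1}/L$ final rounds. Hence its total number of rounds is at most
$$R=O(k^{r+1}/L).$$
Each round adds at most $m(D+1)$ conditions, which proves item 2.

**Running time.** In Step 1, we have $t\le m2^k$ distributions and may take $N=mn^r$. Step 3 has at most $3^{m(D+1)}$ choices. A round therefore creates at most $2^{O(k+m)}(\rho\log n)^{O(1)}$ branches. We have
$$\rho^R\le2^Rn^{R/k^r}=2^Rn^{O(k/L)}$$
and
$$(\log n)^R\le2^{R^2+(\log\log n)^2}=O\big(2^{R^2}n\big).$$
Since $k/L\ge1$, the branching tree has $2^{(km)^{O(1)}}n^{O(k/L)}$ nodes. The work at a node is polynomial in $2^k$, $m$, $n^r$ and the length of the longest list, which is at most $n^{2^{q+1}k/L}$. The time bound follows.

The points of all cells are solutions of linear systems of constant size. These systems are formed from the bounding box and the original conditions of $\mathcal G$, never from the added conditions. Thus the bit length of the coefficients grows by only a constant factor. ∎

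A bounded number of applications of Lemma 5 removes all the conditions.

**Theorem 6 (Sparsification).** *Given a polynomial system with $k$ variables and $m\ge1$ conditions over $n$ points, and an integer $2\le L\le k$, we can deterministically compute in time*
$$2^{(km)^{O(1)}}\,n^{O(k/L)}$$
*a list of CSPs on the same variables whose solution sets partition the solution set of the system. Each CSP has $O(kL^{r-1})$ constraints, all of arity at most $r$.*

*Proof.* We proceed in phases $a=r,r-1,\dots,1$. At the start of phase $a$, we have a list of mixed systems whose solution sets partition the original solution set, and all their conditions have scopes of size at most $a$. We treat each system separately.

Call a condition *active* if its scope has size $a$. Give every active condition a core consisting of one element of its scope. The family of active cores then has weight at most $k$.

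For $c=1,\dots,a-1$ in turn, apply Lemma 5 to the conditions of type $(a,c)$, if there are any. Copy all other conditions and all existing constraints into each resulting system. This preserves the partition property. The newly created conditions are not active, and after step $c$ every active core has size greater than $c$.

Each step multiplies the weight of the family of active cores by at most $2^r$. This weight is therefore always at most $2^{r^2}k$. Every core has weight at least $L^{1-r}$, so there are never more than
$$2^{r^2}kL^{r-1}\tag{3}$$
distinct active cores. In particular, each step adds at most this many constraints.

After the last step, the core of every active condition is its whole scope. For each such scope, replace all the active conditions on it by one constraint listing the assignments that satisfy them. The number of these constraints is again bounded by (3). No condition with a scope of size $a$ remains, so the next phase can begin.

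After phase $1$, only constraints remain. Each final system has passed through at most $r^2$ steps and replacements, so it has $O(kL^{r-1})$ constraints. The number of conditions stays at most $mk^{O(1)}$ throughout. Multiplying the bounds of at most $r^2$ applications of Lemma 5 gives the running time. ∎

## 4 Complexity of #OTM

### 4.1 Consequences of sparsification

We choose $L$ to balance the number of CSPs against the cost of solving one of them.

**Theorem 7.** *For fixed $d$, $\Delta$ and $r$, the solutions of a polynomial system with $k$ variables and $m\ge1$ conditions over $n$ points can be counted in time*
$$2^{(km)^{O(1)}}\,n^{O(k/\log^{1/(2r)}k)}.$$

*Proof.* Apply Theorem 6 with $L=\max\{2,\lceil\log^{1/(2r)}k\rceil\}$. Then $L\le k$ and $L^r=\Theta(\sqrt{\log k})$. In each resulting CSP, add a trivial unary constraint on every variable. Its number $M$ of constraints now satisfies $k\le M=O(kL^{r-1})$. Theorem 1 counts its solutions with exponent
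$$O\!\left(\frac{kL^{r-1}}{\sqrt{\log k}}\right)=O(k/L).$$
The solution sets form a partition, so the answer is the sum of these counts. ∎

The same bound holds for any given Boolean combination of $m$ sign conditions, since we can count each of the $3^m$ sign vectors separately. Order types are a special case of Theorem 7.

**Theorem 8.** *For every fixed $d\ge2$, #OTM in dimension $d$ can be solved in time*
$$2^{k^{O(1)}}\,n^{O(k/\log^{1/(2d+2)}k)}.$$
*In the plane, the exponent is $O(k/\log^{1/6}k)$.*

*Proof.* Each entry of the pattern prescribes the sign of a determinant, which is a polynomial of degree $d$ in the coordinates of $d+1$ points. Distinctness is expressed by the conditions $\|x_i-x_j\|^2>0$. The occurrences are thus the solutions of a polynomial system with $r=d+1$, $\Delta=d$ and $m=k^{O(1)}$. Apply Theorem 7. ∎

The next corollary covers the hereditary properties studied in [10], including the one shown there to be W[1]-complete.

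**Corollary 9.** *Let $\Pi$ be a decidable property of planar patterns that is invariant under relabelling the points. The $k$-element subsets of an $n$-point set whose order type has property $\Pi$ can be counted in time $f(k)n^{O(k/\log^{1/6}k)}$ for a computable function $f$.*

*Proof.* Apply Theorem 8 to each of the at most $3^{\binom k3}$ patterns of size $k$ with property $\Pi$. Add the results and divide by $k!$. ∎

Theorem 6 also transfers future improvements for sparse problems to OTM. *Cubic partitioned subgraph isomorphism* is the satisfiability problem for CSPs whose constraints are binary and form a $3$-regular graph on the variables. For this problem, $k$ denotes the number of variables and $n$ the size of the domain.

**Corollary 10.** *Planar OTM can be solved in time $f(k)n^{O(k^{1-\delta})}$ for some function $f$ and some $\delta\in(0,1)$ if and only if the same is true of cubic partitioned subgraph isomorphism.*

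*Proof.* Suppose that the subgraph problem has such an algorithm. Apply Theorem 6 to an instance of OTM with $L=\lceil k^{\delta/3}\rceil$. We obtain $2^{k^{O(1)}}n^{O(k^{1-\delta/3})}$ CSPs, each with $M=O(k^{1+2\delta/3})$ constraints of arity at most three.

We make each CSP cubic in the standard way. For each constraint, introduce a variable ranging over its allowed tuples. Replace each old variable by one copy for every constraint containing it, and join the copies by a path of equality constraints. Require each copy to agree with the tuple chosen for its constraint. The resulting graph has maximum degree three. Dummy variables and trivial constraints extend it to a cubic graph on $O(M)$ vertices, and the domain size is polynomial in $n$. The assumed algorithm solves this instance with exponent $O(M^{1-\delta})=O(k^{1-\delta/3})$.

Conversely, take a subgraph instance whose cubic graph has $h$ vertices and edges in total. Eppstein and Lokshtanov [10, Section 2] construct in polynomial time a planar set with integer coordinates that contains $3h+6$ points avoiding three fixed order types exactly when the instance is positive. We run the algorithm for OTM on every pattern of size $3h+6$ that avoids these three order types. The number of runs depends only on $h$, and each has exponent $O(h^{1-\delta})$. ∎

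### 4.2 The case of large patterns

The factor $2^{k^{O(1)}}$ makes Theorem 8 ineffective when $k$ is comparable to $n$. In this range we can reduce directly to Boolean satisfiability, even for the more general problem of finding a largest common pattern.

Theorem 1 and the sparsification lemma of [13] imply that, for every fixed clause width and every $\eta>0$, satisfiability on $N$ variables can be decided in time $O(2^{\eta N})$.

**Theorem 11.** *Fix $d\ge2$ and $\varepsilon>0$. Given sets $P,Q\subset\mathbb Q^d$ of at most $n$ points each, the largest size of a pattern occurring in both can be computed in time $O(2^{\varepsilon n})$. In particular, we can decide within this time whether the order type of $Q$ occurs in $P$.*

*Proof.* A pattern without non-zero entries occurs in a set exactly when enough of its points lie on one hyperplane. This can be checked in polynomial time.

For the remaining patterns, fix a size $k$, and suppose that $(p_1,\dots,p_k)$ and $(q_1,\dots,q_k)$ are occurrences of the same pattern in $P$ and $Q$. Some $d+1$ labels have non-zero orientation. We guess the two corresponding simplices, with $n^{O(1)}$ choices.

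Let $\beta(p)=(\beta_0(p),\dots,\beta_d(p))$ be the barycentric coordinates of $p\in P$ with respect to the first simplex. Order $P$ lexicographically, first by the sign vector of $\beta(p)$ and then by the vector $\beta(p)/\beta_a(p)$, where $a$ is the first index with $\beta_a(p)\ne0$. Barycentric coordinates sum to one, so distinct points are never tied. Order $Q$ in the same way using the second simplex.

The comparison of $p$ and $p'$ depends only on their sign vectors and on the signs of the minors $\beta_a(p)\beta_b(p')-\beta_b(p)\beta_a(p')$. These signs are determined by the orientations among $p$, $p'$ and the vertices of the simplex. Hence the map $p_i\mapsto q_i$ is increasing.

Put $B=\lceil8/\varepsilon\rceil$ and $s=\lceil n/B\rceil$. Cut each order into $s$ blocks of at most $B$ consecutive points. This divides $P\times Q$ into an $s\times s$ grid. Since the map is increasing, all the pairs $(p_i,q_i)$ lie in the squares of one monotone path through the grid. We try all such paths, of which there are at most $4^s$. Each path contains at most $2sB^2=O(n)$ pairs, where the constant depends on $\varepsilon$.

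Introduce a Boolean variable for each pair on the path. Add clauses that forbid selecting two pairs with a common first or second point, and clauses that forbid selecting $d+1$ pairs whose orientations in $P$ and $Q$ differ. Finally, require at least $k$ selected pairs. A counting circuit of linear size expresses this with $O(n)$ further variables and clauses of width three.

Every satisfying assignment gives a common pattern of size at least $k$. For the correct guesses, the two assumed occurrences give a satisfying assignment. Each formula has $O(n)$ variables and width at most $d+1$, so it can be decided in time $O(2^{\varepsilon n/4})$. Over all $k$ and all guesses, the time is $n^{O(1)}4^s2^{\varepsilon n/4}=O(2^{\varepsilon n})$. ∎
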